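\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{Chern numbers of blow-ups of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that topology bounds the Chern numbers of every K\"ahler threefold obtained from a smooth Mori fibre space by blowing up points and smooth curves. No condition on the cubic form is needed.
In contrast, in every Kodaira dimension, general type included, we construct diffeomorphic simply connected smooth projective threefolds with unbounded $c_1^3$.
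\end{abstract}

\maketitle

\section{Introduction}

A compact complex threefold has three Chern numbers.
The Euler number $c_3$ is topological, and in the K\"ahler case $c_1c_2=24\chi(\mathcal O)$ is bounded by the Betti numbers.
In his work on a problem of Hirzebruch, Kotschick \cite{Ko} showed that $c_1^3$ is not a diffeomorphism invariant, and asked whether it takes only finitely many values on the projective structures of a given six-manifold.
Chern numbers are known to be unbounded for non-K\"ahler threefolds \cite{Le} and for projective varieties of dimension at least four \cite{ST16}.

For projective threefolds, the minimal model program has given several positive answers.
Schreieder and Tasin proved boundedness on spin manifolds \cite{ST19} and for smooth Mori fibre spaces \cite[Theorem 1]{ST}.
Boundedness is also known if the cubic form on $H^2$ has non-zero discriminant and some minimal model program only contracts divisors to points or to smooth curves in the smooth locus.
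This is \cite[Corollary 1.5]{CT} in non-negative Kodaira dimension and \cite[Theorem 3]{ST} in the uniruled case.
More recently, Cascini and Chen \cite{CC} bounded the change of $c_1^3$ under flips; see \cite{BCT} for related results and open problems.

Our first result extends \cite[Theorem 1]{ST} to arbitrary sequences of smooth blow-ups, with no assumption on the discriminant.

\begin{theorem}\label{thm:bounded}
Let $(X_i)_{i\geq 0}$ be homeomorphic K\"ahler threefolds, each obtained from a smooth Mori fibre space by successively blowing up points and smooth curves.
Then $c_1^3(X_i)$ takes only finitely many values.
\end{theorem}

Following \cite{ST}, the \emph{invariant triple} of a threefold consists of $H^2(X,\Z)$ modulo torsion, its cubic form, and the linear form $p_1(X)$.
Up to isomorphism it is a homeomorphism invariant \cite{No}.
So Theorem \ref{thm:bounded} is a consequence of the next statement.

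\begin{theorem}\label{thm:triple}
Let $(X_i)_{i\geq0}$ be K\"ahler threefolds obtained from smooth Mori fibre spaces by successively blowing up points and smooth curves.
If their Betti numbers are bounded and their invariant triples are isomorphic, then $c_1^3(X_i)$ takes only finitely many values.
\end{theorem}

The results of \cite{ST} were offered as evidence that Kotschick's question has a positive answer for all projective threefolds.
Our second main result shows that the answer is negative in every Kodaira dimension, even among the blow-ups of one fixed threefold.

\begin{theorem}\label{thm:unbounded}
For every $\kappa\in\{-\infty,0,1,2,3\}$ there is a simply connected smooth projective threefold $Z$ of Kodaira dimension $\kappa$ with the following property.
There are smooth rational curves $C_i\subset Z$ such that the blow-ups $X_i=\operatorname{Bl}_{C_i}Z$ are all diffeomorphic and $c_1^3(X_i)\to\infty$.
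\end{theorem}

In particular, Theorem \ref{thm:bounded} does not extend to all uniruled threefolds.
The case $\kappa=3$ contrasts with the fact that the Betti numbers of a threefold of general type bound the number $c_1^3$ of its minimal models \cite{CT}.

Both theorems come from Proposition \ref{prop:blowdown}, which lists the ways in which a fixed cubic form can admit infinitely many blow-downs.
Its proof builds on the method of Cascini and Tasin \cite{CT}, who studied exceptional classes through the rank of the Hessian and Diophantine finiteness theorems.
Vanishing of the discriminant allows three new cases.
Over a smooth Mori fibre space, the Pontryagin class rules out all three.
For Theorem \ref{thm:unbounded} we realise one of them in a pencil of products of curves, and cancel its effect on $p_1$ with the help of a cuspidal fibre.

Theorem \ref{thm:triple} does not treat flips or singular Mori fibre spaces.
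All our examples carry a non-zero class of square zero in $H^2$, and we leave the following open.

\begin{question}
Let $M$ be a six-manifold such that $a^2\neq0$ for all non-zero $a\in H^2(M,\R)$.
Is $c_1^3$ bounded on the K\"ahler structures of $M$?
\end{question}

\subsection{Conventions}
For a compact K\"ahler threefold $V$, let $H(V)$ be $H^2(V,\Z)$ modulo torsion and let $F_V(\alpha)=\alpha^3$.
Curves and classes of degree four are viewed as linear forms on $H(V)$.
For a class $a$ we put $q_a(\alpha)=a\alpha^2$, so that $3q_a=\partial_aF_V$.
The \emph{rank} of $a$ is the rank of $q_a$.
It is the dimension of the space $L_a=\{a\alpha\}$ of linear forms that occur in $q_a$.
By hard Lefschetz, $a\mapsto a\omega$ is injective for a K\"ahler class $\omega$, and hence so is $a\mapsto q_a$.

Let $V\to V'$ be the blow-up of a smooth curve $C$ of genus $g$, with exceptional divisor $E$.
For $\alpha\in H(V')$ we have the standard formulas (see \cite{OV})
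\begin{equation}\label{eq:blowup}
\begin{aligned}
F_V(\alpha+\xi E)&=F_{V'}(\alpha)-3\xi^2C(\alpha)+\xi^3E^3,\\
p_1(V)(\alpha+\xi E)&=p_1(V')(\alpha)-3C(\alpha)+\xi E^3,
\end{aligned}
\end{equation}
\begin{equation}\label{eq:K}
E^3=C(K_{V'})+2-2g,\qquad K_V^3=K_{V'}^3-2E^3+6-6g.
\end{equation}
For the blow-up of a point we set $C=0$.
In that case $F_V=F_{V'}+\xi^3$, the form $p_1(V)$ restricts to $p_1(V')$, and $K_V^3=K_{V'}^3+8$.
In both cases $\ell$ denotes the linear form with $\ell(E)=-1$ and kernel $H(V')$.
It divides $q_E$, and $E$ has rank two for a curve and rank one for a point.

\section{Blow-ups of Mori fibre spaces}

A \emph{tower} of height $n$ is a sequence $V=V^n\to\dots\to V^0=Y$ of blow-ups of points and smooth curves, where $Y$ is a smooth K\"ahler Mori fibre space of dimension three.
For each $j$, a class $a$ on $V$ can be written as $a=a^j+\sum_{l>j}a_lE_l$, where $a^j$ comes from $V^j$ and the $E_l$ are the total transforms of the exceptional divisors.
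If $h$ is a K\"ahler class on $V^j$, then
\begin{equation}\label{eq:tower}
h\,a\,b=h\,a^jb^j-\sum_{l>j}a_lb_l\,C_l(h),\qquad C_l(h)\geq0.
\end{equation}

\subsection{Special classes}

\begin{lemma}\label{lem:hodge}
Suppose that a tower $V$ carries a complex class $f$ of rank one whose real and imaginary parts have square zero.
Then $b_2(Y)\leq2$, and $q_\omega$ has signature $(1,b_2(V)-1)$ for every K\"ahler class $\omega$ on $V$.
\end{lemma}

\begin{proof}
A non-zero real combination $a$ of the $E_l$ has $a^2\neq0$.
To see this, take the least $j$ with $a_j\ne0$ and apply \eqref{eq:tower} to a K\"ahler class $h$ on $V^j$ with $hE_j^2<0$.
Hence $f^0\neq0$.
As $q_{f^0}$ is a restriction of $q_f$, the class $f^0$ has rank one on $Y$.

If $b_2(Y)\geq3$, then $Y$ is a conic bundle over a surface $S$ with $b_2(S)\geq2$, and $H^2(S)$ is the kernel of the fibre class $\varphi$.
On $H^2(S)$ the form $q_{f^0}$ is $\varphi(f^0)$ times the intersection form.
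So $\varphi(f^0)=0$, and $q_{f^0}$ is a multiple of $\varphi^2$.
Then $f^0\in H^2(S)$ and $f^0\cdot H^2(S)=0$, which contradicts Poincar\'e duality on $S$.
Thus $b_2(Y)\leq 2$.
It follows that $h^{2,0}(V)=h^{2,0}(Y)=0$, and the Hodge index theorem applies.
\end{proof}

We call $f\in H(V)_\Q$ \emph{special} if it has rank one and $f^2=0$.
Then $q_f$ is a multiple of $z^2$ for a rational linear form $z$ with $z(f)=0$.
Since $f\omega\neq0$, we may and do choose $z$ positive on the K\"ahler cone.

\begin{lemma}\label{lem:special}
Let $f$ be a special class on a tower $V$.
\begin{enumerate}[(i)]
\item The form $q_\omega$ is negative semidefinite on $\ker z$, with kernel $\R f$.
Every real class $a$ with $a^2=af=0$ is a multiple of $f$, and so is every special class.
\item For the last blow-up $V\to V'$, we have $z(E)=0$ if and only if $\ell(f)=0$.
In this case $f$ is special on $V'$, and the numbers $z(K)$ and $p_1(f)$ are the same on $V$ and $V'$.
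Otherwise the centre is a curve and $L_E=\langle z,\ell\rangle$.
\item Suppose that $z(K_V)=0$.
If $v\in H(V)\cap\ker z$ and $z$ divides $q_v$, then $K_Vv=\lambda z$ and $v^2=-\mu z$ with $|\lambda|\leq\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The hyperplane $\ker z$ is the $q_\omega$-orthogonal complement of the isotropic vector $f$, so the first two claims follow from Lemma \ref{lem:hodge}.
If $f'$ is special, then $ff'\in L_f\cap L_{f'}$.
So either $ff'=0$ or $q_{f'}$ is proportional to $q_f$, and in both cases $f'\in\Q f$.

(ii) The condition $z(E)=0$ means $fE=0$.
By the blow-up formulas this implies $\ell(f)=0$ and $C(f)=0$, which gives the claims about $V'$.
Conversely, if $\ell(f)=0$, then $fE\in\Q\ell\cap\Q z$.
This intersection is zero by hard Lefschetz on $V'$.
Finally, if $fE\neq0$, then $L_E$ contains $z$ and $\ell$, and these are independent because $z(f)=0\neq\ell(f)$.

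(iii) Write $q_v=2yz$, so that $v\alpha=z(\alpha)y+y(\alpha)z$.
In particular $K_Vv$ and $v^2$ are multiples of $z$.
Let $j$ be minimal such that $f$ comes from $V^j$.
By (ii), $z(v^j)=0$ and $z(K_{V^j})=0$.
We claim that $v^j\in\Q f$.
For $j=0$ this holds because $b_2(Y)\leq2$.
For $j>0$ we work on $V^j$, where $z(E_j)\neq0$.
From $v^jE_j\in L_{E_j}$ we get $y\in\langle z,\ell\rangle$, and from $v^jf=0$ we get $y(f)=0$.
So $y\in\Q z$, which proves the claim.
Now \eqref{eq:tower} gives
$$
\lambda z(h)=-\sum_{l>j}v_l\,C_l(h),\qquad \mu z(h)=\sum_{l>j}v_l^2\,C_l(h).
$$
Since the $v_l$ are integers, $|\lambda|\leq\mu$.
\end{proof}

\subsection{Blow-downs}
From now on the lower index $i$ runs through a sequence of towers, and we pass to subsequences without changing notation.

\begin{definition}
A sequence of towers $V_i$ with bounded Betti numbers is \emph{admissible} if it comes with identifications $(H(V_i),F_{V_i})=(H,F)$ under which
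$$
p_1(V_i)=p+c_iz,\qquad c_i\in\Q .
$$
Here $p$ is a fixed rational linear form, and $z$ belongs to a special class $f$ and is positive on all the K\"ahler cones.
If there is no special class, the term $c_iz$ is omitted.
\end{definition}

The heights and the genera of all centres are bounded in such a sequence, so we take them to be constant.

\begin{proposition}\label{prop:blowdown}
Let $(V_i)$ be admissible of positive height, and let $V_i\to V_i'$ be the last blow-up, with data $E_i,\ell_i,C_i$.
Along a subsequence, $(V'_i)$ is admissible, with data $p',c_i'$, and one of the following holds.
\begin{enumerate}[(A)]
\item The pair $(E_i,\ell_i)$ is constant, after changing the identifications by automorphisms of $(H,F)$ which fix $p$ and $z$.
If there is a special class and $z(E_i)=0$, then $c_i'=c_i$, and no change is needed unless $E_i^2\in\Q^*z$.
Otherwise $p_1(V_i)$ and $p_1(V_i')$ are constant.
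\item There is a special class, $z(E_i)=p(f)=0$, $z(K_{V_i})=0$, and $c_i'-c_i\to+\infty$.
\item There is a special class, $z(E_i)=p(f)=0$, $z(K_{V_i})\neq0$, and $c_i'-c_i\to-\infty$.
\item There is no special class on $V_i$.
In suitable rational coordinates $t,z,s=(s_1,s_2,\dots)$ on $H(V_i')$, there are non-zero integers $e,k$ with
$$
F_{V_i'}=3e\,tz^2+G(s),\qquad C_i=kt+m_iz,\qquad p'(\partial_t)\neq0 .
$$
Moreover $|m_i|\to\infty$, $c_i'/m_i\to2$, and $E_i^3/m_i$ tends to an irrational number.
\end{enumerate}
\end{proposition}

\begin{proof}
Once $(E_i,\ell_i)$ is constant, the statements on $p_1$ in (A) follow from the blow-up formulas and Lemma \ref{lem:special}(ii).
Indeed, if $z(E_i)\neq0$, then the equation $p_1(V_i)(E_i)=E_i^3$ determines $c_i$.

If the centres are points, then distinct $E_i$ have product zero and cube one.
They are therefore linearly independent and finite in number, and (A) holds.
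So let the centres be curves.
Each $E_i$ is primitive and allows at most two forms $\ell_i$.
We may thus assume that the points $[E_i]\in\PP(H_\C)$ are distinct.
Choose a subsequence whose Zariski closure $\Gamma$ is minimal.
Then $\Gamma$ is irreducible of positive dimension, and each proper closed subset contains only finitely many $[E_i]$.
Let $W\subset H_\Q$ be the span of the $E_i$.
Neither $\Gamma$ nor $W$ changes when we pass to further subsequences.

\smallskip
\emph{Step 1. If $E_i^3=0$ for all $i$, then (A) holds.}

A general point $E$ of the cone over $\Gamma$ has $E^3=0$ and $E^2\neq0$, so $q_E=2\lambda\cdot E^2$ for a linear form $\lambda$.
A tangent vector $E'$ at $E$ satisfies $E^2E'=0$, and hence $EE'=\lambda(E')E^2$.
Therefore $E\mapsto[E^2]$ is constant on $\Gamma$, say equal to $[m]$ with $m$ primitive.
For $w,w'\in W$ we obtain
$$
m(w)=0,\qquad q_w=2\lambda_wm,\qquad ww'=b(w,w')m,
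$$
where $b(w,w')=\lambda_w(w')$.
We have $\lambda_{E_i}=-b(E_i,E_i)\ell_i$, so the non-zero integer $b(E_i,E_i)$ divides $q_{E_i}$.
It is bounded, because $E_i$ is primitive and $a\mapsto q_a$ is injective.
We take it to be constant.

If $a\in W$ and $b(a,a)\neq0$, the reflection $\sigma_a(\alpha)=\alpha-2\lambda_a(\alpha)a/b(a,a)$ preserves $F$.
Suppose that there is a special class.
Then $\sigma_{E_i}$ preserves $\Q f$, so $\ell_i(f)=0$ and $z|_W=0$.
As $q_\omega(E_i)$ is constant, Lemma \ref{lem:special}(i) shows that the $E_i$ are finite in number modulo $f$.
Hence $f\in W$ and $E_i^2\in\Q^*z$.
With or without a special class, $p|_W=0$ by \eqref{eq:blowup}.
So it suffices to make $E_i$ constant by automorphisms that are trivial modulo $W$.

Write $W=W_1\oplus W_2$, where $W_2$ is the radical of $b$.
Let $O(W_1,b)$ act trivially on the complement $\bigcap_{w\in W_1}\ker\lambda_w$ of $W_1$ in $H_\Q$.
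This action preserves $F$.
Let $\Lambda\subset W_1$ be the projection of $H\cap W$.
A subgroup of finite index in $O(\Lambda)$ preserves $H$, and it has finitely many orbits on the vectors of $\Lambda$ of a given non-zero norm \cite[Chapter 9]{Ca}.
So we may assume that $E_i-E_1\in W_2$, and then that $E_i-E_1\in N(H\cap W_2)$ for any prescribed $N$.
If $N$ is sufficiently divisible, $\sigma_{E_1}\sigma_{(E_1+E_i)/2}$ is integral, and it sends $E_i$ to $E_1$.

\smallskip
From now on $E_i^3\neq0$ for all $i$. Put
$$
U=\sum_i L_{E_i},\qquad W_0=\{w\in W\mid wW=0\}=W\cap U^\perp,\qquad d=\dim W/W_0 .
$$
The restriction $U\to(W/W_0)^\vee$ is surjective, and its kernel contains $L_w$ for all $w\in W_0$.
Note that $\ell_i\in U$ vanishes on $W_0$.

\smallskip
\emph{Step 2. Either $d=1$ or $\dim U\leq3$.}

Since $E_i^2\neq0$, we may assume that all products $E_iE_j\in L_{E_i}\cap L_{E_j}$ are non-zero.
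So the lines $\PP(L_{E_i})$ meet pairwise.
If $\dim U\geq4$, we may take them to be distinct, and they pass through a common point $[x]$.
Then $W\cdot W=\Q x$ and $x(E_1)\neq0$.
For $w\in W\cap\ker x$ and $w'\in W$, the multiple $ww'$ of $x$ vanishes at $E_1$, because $(w'E_1)(w)=0$.
Hence $W_0=W\cap\ker x$ and $d=1$.

\smallskip
\emph{Step 3. If $d=1$, then (B) holds.}

As $\ell_1(E_i)$ and $\ell_i(E_1)$ are integers, $E_i\equiv\pm E_1$ modulo $W_0$.
So we may assume that all $E_i$ are congruent modulo $W_0$.
Then $E_i^3=a$ and $E_i^2=ax$ are constant, and $q_{E_i}-ax^2$ has rank one.
It is thus a multiple of a square $l_i^2$.

Let $U'$ be the span of the $l_i$, and let $n=\dim U'$.
The $l_i^2$ span a space of dimension at most $\dim W=\dim W_0+1$.
This dimension is at least $2n-1$, since the $[l_i]$ are dense in an irreducible variety spanning $\PP(U')$.
Also, $w\mapsto w\omega$ embeds $W_0\neq0$ in $U'$.
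Hence $2n-2\leq\dim W_0\leq n$.
If $n=2$, then the $q_w$ with $w\in W_0$ form a pencil of binary quadrics, which has a complex member of rank one.
By Lemma \ref{lem:hodge} this is impossible, as $W_0$ would be a $q_\omega$-isotropic plane.
So $n=1$, and $W_0$ is spanned by a special class.
In suitable rational coordinates,
$$
F=ax^3+tz^2+G(z,s),\qquad E_i=\partial_x-3a\nu_i^2\partial_t,\qquad \ell_i=-(x+\nu_iz).
$$
The $\nu_i$ are distinct and have bounded denominators.
The equations $p(E_i)=a$ give $p(\partial_t)=0$ and $p(\partial_x)=a$.

On $\ker\ell_i$ we use the coordinates $t'=t-a\nu_i^3z$, $z$ and $s$.
Then $F_{V_i'}=t'z^2+G$.
Because the denominators are bounded, $H(V_i')$ becomes one of finitely many lattices, and we take it to be constant.
The same remark applies in Steps 4 and 5.
By \eqref{eq:blowup}, $C_i=a\nu_iz$ and $c_i'=c_i+2a\nu_i$.
As $C_i$ is effective, $a\nu_i\to+\infty$.
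Finally, \eqref{eq:K} reads $a=a\nu_iz(K_{V_i'})+2-2g$, which forces $z(K_{V_i'})=0$ for large $i$.

\smallskip
\emph{Step 4. If $d=2$, then (C) holds.}

The form $F$ induces a non-zero binary cubic $B$ on the image of $H\cap W$ in $W/W_0$.
We may assume that the images $\bar E_i$ are pairwise non-proportional.
Let $h_i$ generate the kernel of $\ell_i$ in this lattice.
Then $h_i,\bar E_i$ is a basis and $h_i^2\bar E_i=0$.
So $B(h_i)$ divides both partial derivatives of $B$ at $h_i$, and $h_i$ determines $\pm\bar E_i$ unless $h_i^2=0$.

If $B$ has distinct roots, then $B(h_i)$ divides the resultant of the partial derivatives.
Thue's theorem leaves finitely many $h_i$, a contradiction.
If $B=x^2y$ and $x(h_i)\neq0$, then the divisibility bounds both $x(h_i)$ and $y(h_i)$.
So only two cases remain: $B$ is a multiple of $x^3$, or $B=x^2y$ and $\ell_i|_W$ is proportional to $x$.

If $\dim U=2$, then $F=B(x,y)+G(s)$.
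The two cases then contradict hard Lefschetz on $V_i$ and on $V_i'$ respectively.
Hence $U=\langle x,y,z\rangle$ with $z|_W=0$, $\dim W_0\leq1$, and
$$
F=B(x,y)+zQ(x,y)+z^2l+G(z,s),
$$
where $l$ is a linear form in the coordinates of $W$.
If $B$ is a multiple of $x^3$, then $q_{E_i}$ has rank two only if it does not involve $y$.
This contradicts $y\in U$.

So $B=x^2y$.
Adding multiples of $z$ to $x$ and $y$ and rescaling, we may assume that $Q=\gamma y^2$ and $x(E_i)=1$.
Put $y_i=y(E_i)$, so that $|y_i|\to\infty$.
The form
$$
3q_{E_i}=2xy+y_ix^2+2\gamma y_i\,yz+l(E_i)z^2
$$
has rank two, which means $l(E_i)=-\gamma^2y_i^3$.
Since $z\in U$, we get $\gamma\neq0$.
It follows that $t=l$ is independent of $x$ and $y$, so $\partial_t$ is special.
From $p(E_i)=E_i^3=y_i$ we get $p(\partial_t)=0$.
Moreover,
$$
3q_{E_i}=(x+\gamma y_iz)(2y+y_ix-\gamma y_i^2z),\qquad \ell_i=-(x+\gamma y_iz).
$$
On $\ker\ell_i$ we use the coordinates $y$, $z$, $t'=t+\gamma^2y_i^2y$ and $s$.
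Then
$$
F_{V_i'}=\gamma y^2z+t'z^2+G,\qquad 3C_i=-y+\gamma y_i^2z,\qquad c_i'=c_i+\gamma y_i^2+O(y_i).
$$
The class $v=\partial_y$ on $V_i'$ has $v^2=\gamma z/3$.
So $\gamma<0$ by Lemma \ref{lem:special}(i), and $c_i'-c_i\to-\infty$.

Suppose that $z(K_{V_i'})=0$ for infinitely many $i$.
Then \eqref{eq:K} gives $y(K_{V_i'})=-3y_i+O(1)$, so that $K_{V_i'}v=\gamma\, y(K_{V_i'})z/3$ is unbounded.
This contradicts Lemma \ref{lem:special}(iii), applied to a fixed integral multiple of $v$.

\smallskip
\emph{Step 5. If $d=3$, then (D) holds.}

Now $W_0=0$ and $H_\Q=W\oplus U^\perp$.
Accordingly $F=T+G(s)$ for a ternary cubic $T$ on $W$.
The Hessian of $T$ is non-zero by hard Lefschetz, and $\Gamma$ is a component of the Hessian curve which is not a line.
The Hessian of a cuspidal cubic, of a conic with a tangent line, or of a triangle consists of lines.
So $T$ is smooth, or irreducible and nodal, or a conic with a secant line.
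In none of these cases does $W$ contain a special class.
A special class therefore lies in $U^\perp$ and has $z|_W=0$.
Thus $p(E_i)=T(E_i)$.

If $T$ is smooth, then $\Gamma$ has genus one.
The $E_i$ are integral points on the affine curve cut out by $T=p$ in the cone over $\Gamma$.
A component containing infinitely many of them dominates $\Gamma$, contrary to Siegel's theorem \cite[Chapter 8]{La}.

In the other two cases, complex coordinates $(t,u,v)$ give the following parametrisations of $\Gamma$:
$$
\begin{array}{c|c|c}
T&E&3q_E\\ \hline
t(uv+t^2)&(ab,\ a^2,\ 3b^2)&(bu+at)(av+3bt)\\
tuv+u^3+v^3&(3a^3+3b^3,\ a^2b,\ ab^2)&(bu+av)(abt+3a^2u+3b^2v)
\end{array}
$$
At $E$, the four linear factors take the values
\begin{equation}\label{eq:forms}
2a^2b,\qquad 6ab^2,\qquad 2a^2b^2,\qquad 6ab(a^3+b^3).
\end{equation}
Each factor defines a smooth rational curve of pairs $([E],[\ell])$.
One of these contains infinitely many $([E_i],[\ell_i])$, so it can be parametrised over $\Q$.
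At coprime integers, the parametrising forms give $E_i$ and $\ell_i$ up to scalars from a finite set.
As $\ell_i(E_i)=-1$, a rational binary form that is equivalent over $\C$ to one in \eqref{eq:forms} takes some non-zero value at infinitely many integer points.
By Thue's theorem, such a form is a multiple of a power of a linear form or of an irreducible indefinite quadratic form.
This leaves only $2a^2b^2$.

So $T$ is irreducible, $\ell_i$ vanishes at its node, and the two tangents at the node are real and irrational.
We may therefore take the coordinates $t,u,v$ to be real.
Let $f\in\R\partial_t$ be a primitive integral class.
It has rank two, $f^2=0$ and $fU^\perp=0$.
By Lemma \ref{lem:special}(i), $V_i$ has no special class.

Complete $f$ to a basis $f,h_i$ of $H\cap W\cap\ker\ell_i$.
The product of the integers $e=fh_i^2$ and $k=-fE_i^2$ is, up to sign, the discriminant of $q_f$ on $(H\cap W)/\Z f$.
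So we may take $e$ and $k$ to be constant.
Subtracting $(h_i^3/3e)f$ from $h_i$, we arrange that $h_i^3=0$.
Then
$$
E_i=\Big(\frac{3(u_i^3+v_i^3)}{u_iv_i},\,u_i,\,v_i\Big),\qquad
h_i=\rho\Big(\frac{u_i^3-v_i^3}{u_iv_i},\,u_i,\,-v_i\Big),
$$
where $u_iv_i$ is constant and $\rho^2=e/k$.
We choose the sign of $h_i$ so that the coordinate $z$ below is positive on the K\"ahler cone, and take $\rho$ to be constant.
It is irrational, because $\rho E_i+h_i$ lies on the tangent $v=0$.
By symmetry we may assume that $|u_i|\to\infty$.
We compute
$$
E_i^3=4(u_i^3+v_i^3),\qquad m_i:=-E_i^2h_i=-\tfrac43\rho\,(u_i^3-v_i^3).
$$
Comparing leading terms in $p(E_i)=E_i^3$ gives $p(\partial_t)=\frac43u_iv_i$.
Hence $p(f)=-4k$ and $p(h_i)=-m_i+O(u_i)$.
Now write the elements of $W\cap\ker\ell_i$ as $tf+zh_i$.
Then $F_{V_i'}$ and $C_i$ are as in (D).
By \eqref{eq:blowup}, $p'(f)=-k$ and $c_i'=2m_i+O(u_i)$.
Finally, $E_i^3/m_i\to-3/\rho$.
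\end{proof}

\subsection{Proof of Theorem \ref{thm:triple}}
We begin with towers of height zero.
Part (i) below is due to Schreieder and Tasin \cite{ST19,ST}.

\begin{lemma}\label{lem:MFS}
Let $(Y_i)$ be an admissible sequence of smooth Mori fibre spaces.
\begin{enumerate}[(i)]
\item If $p_1(Y_i)$ is constant, then $K_{Y_i}^3$ is bounded.
\item If there is a special class $f$ and $|c_i|\to\infty$, then $p(f)\neq0$.
Moreover, along a subsequence, $K_{Y_i}=\beta_if+K_0$ for a fixed class $K_0$, where $\beta_i=\theta c_i+O(1)$ and $\theta\in\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the dimension of the base is constant.
Fano threefolds with $b_2=1$ form a bounded family and have no special class.

Let $Y_i\to S_i$ be conic bundles with discriminant curves $D_i$.
By \cite[Lemmas 5 and 6]{ST}, the Betti numbers bound $K_{S_i}^2$ and $(K_{S_i}+D_i)D_i$, and $p_1(Y_i)$ pushes forward to $-3D_i$.
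The proof of \cite[Theorem 2]{ST} shows that $K_{Y_i}^3=y^3-6(K_{S_i}+D_i/4)^2$, where the class $y$ and the number $D_i^2$ are determined by the invariant triple up to finitely many choices.
This gives (i).
In (ii) we would have $b_2(S_i)=1$, so the degree of $D_i$ would be bounded.
The pullback $h_i$ of a generator of $H^2(S_i,\Z)$ modulo torsion lies on the unique line of classes with $h^3=0\neq h^2$, and $z(h_i)\neq0$.
As $p_1(Y_i)(h_i)$ is bounded, so is $c_i$.
Hence conic bundles do not occur in (ii).

Let $Y_i$ be del Pezzo fibrations over curves.
The fibre class $\Phi_i$ is special, so it is an integral multiple of $f$, which we take to be primitive.
As $1\leq K_{Y_i}^2\Phi_i\leq9$, we may assume that $K_{Y_i}=\beta_if+K_0$ with $z(K_0)\neq0$.
By Riemann--Roch,
$$
-48\chi(\mathcal O_{Y_i})=K_{Y_i}^3-p_1(Y_i)(K_{Y_i})=\beta_i\big(3K_0^2f-p(f)\big)-c_iz(K_0)+\text{const}.
$$
The coefficient of $\beta_i$ is non-zero, since $(3K_{Y_i}^2-p_1(Y_i))\Phi_i=24\chi(\mathcal O_{\Phi_i})=24$.
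So $\beta_i=\theta c_i+O(1)$ with $\theta\in\Q^*$.
This proves (i), and shows that $K_{Y_i}^3$ is unbounded in (ii).

It remains to exclude $p(f)=0$ in (ii).
In that case the fibres have degree eight.
By \cite[Theorem 3.5]{Mo}, $Y_i$ is then a family of irreducible and reduced quadrics in a $\PP^3$-bundle $P$ over a curve, say of genus $g$.
Let $\delta$ be the number of singular fibres and put $\xi=-\frac14K_{P/\mathrm{base}}$, so that $\xi^4=0$.
Since $Y_i$ is smooth, the discriminant has simple zeros, and $Y_i$ has class $2\xi+\frac{\delta}{4}[\PP^3]$.
Adjunction gives $K_{Y_i}^3=4\delta+48(g-1)$, while $c_3(Y_i)=8-8g-\delta$.
So $K_{Y_i}^3$ is bounded by the Betti numbers, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
Suppose that $(V_i)$ is a sequence of towers with bounded Betti numbers, constant invariant triple and $|K_{V_i}^3|\to\infty$.
We may assume that it is admissible and that its height is as small as possible.
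The height is positive by Lemma \ref{lem:MFS}(i), so Proposition \ref{prop:blowdown} applies.

In case (A), the triple of $V_i'$ is constant and $K_{V_i}^3-K_{V_i'}^3$ is bounded.
This contradicts minimality.

In cases (B) and (C), $c_i'$ tends to $+\infty$ or to $-\infty$ respectively.
Apply the proposition to the remaining blow-ups in turn.
Since there is a special class and $p_1$ is unbounded, the next step has $z(E_i)=0$ and is of type (A), (B) or (C).
By Lemma \ref{lem:special}(ii) it preserves the special class, $p_1(f)$ and $z(K)$.
The value of $z(K)$ allows only one of the types (B) and (C), namely the one we started with.
So the coefficient of $z$ in $p_1$ still tends to infinity with the same sign.
Continuing, we reach Mori fibre spaces with $p(f)=0$ and $|c_i|\to\infty$.
This contradicts Lemma \ref{lem:MFS}(ii).

In case (D), the class $f=\partial_t$ is special on $V_i'$, with $p'(f)\neq0$ and $|c_i'|\to\infty$.
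Hence all remaining steps are of type (A), and $z$ vanishes on their exceptional classes.
For the form $3e\,tz^2+G(s)$, no class in $\ker z$ has square in $\Q^*z$.
So the identifications never have to be changed, and $K_{V_i'}-K_{Y_i}$ is constant.
By Lemma \ref{lem:MFS}(ii), $K_{V_i'}=\beta_if+K_1$ with $K_1$ fixed and $\beta_i=\theta c_i'+O(1)$.
Now \eqref{eq:K} gives
$$
\frac{E_i^3}{m_i}=\frac{k\beta_i+m_iz(K_1)+2-2g}{m_i}\longrightarrow 2k\theta+z(K_1).
$$
This limit is rational, contrary to (D).
\end{proof}

\section{Threefolds with unbounded Chern numbers}

The construction is modelled on case (C) above, but it does not use the results of the previous section.

\subsection{Pencils of products of curves}
Let $P(x,t)$ be a polynomial of degree five or six in $x$, viewed as a family of binary sextics.
Assume that
\begin{enumerate}[(a)]
\item $P(x,-1)$ has six distinct roots in $\PP^1$;
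\item $P(x,1)$ has a root $x_0\in\C$ of multiplicity five, and $\partial_tP(x_0,1)\neq0$;
\item the genus two curve $u^2=P(x,t)$ has a $\C(t)$-rational point.
\end{enumerate}
Let $T\to\PP^1$ be the relative canonical model of this curve.
The fibre $T_{-1}$ is smooth.
The fibre $T_1$ is the cuspidal curve $u^2=x^5$, which is homeomorphic to a sphere.

Let $\iota$ be an involution of $\PP^1$ with $\iota(1)=-1$.
Let $Y'$ be the normalisation of $T\times_{\PP^1}\iota^*T$, given birationally by
$$
u^2=P(x,t),\qquad u'^2=P(x',\iota(t)).
$$
Let $Y$ be its quotient by the involution $(x,u,x',u',t)\mapsto(x',u',x,u,\iota(t))$.
Then $Y$ maps to $\PP^1/\iota\simeq\PP^1$ with general fibre $T_t\times T_{\iota(t)}$.
A power of $\omega_{T/\PP^1}\boxtimes\iota^*\omega_{T/\PP^1}$ descends to a relatively ample line bundle $\mathcal L$ on $Y$.

\begin{lemma}\label{lem:kodaira}
The following data satisfy (a)--(c), and the smooth models of $Y$ have Kodaira dimension $\kappa$.
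$$
\begin{array}{c|l|c}
\kappa&P&\iota(t)\\ \hline
-\infty&x^5+1-t&-t\\
0&x^5+(t-1)(t-2)&-t\\
1&(1-x)\big(t^2(1+5x)+10t(x^2+x^3)+5x^4+x^5\big)&-1/t\\
2&(t-3)(t-4)x^5+(t-1)(t-2)&-t\\
3&x^5+(t-1)(t-2)\cdots(t-10)&-t
\end{array}
$$
\end{lemma}

\begin{proof}
For upper bounds we use $\kappa(Y)\leq\kappa(Y')$.
For lower bounds we use that an invariant square-integrable rational $3$-form on $Y'$ descends to a holomorphic form on every smooth model of $Y$.
For $i,j\in\{0,1\}$ put
$$
\omega_{ij}=x^ix'^j\,\frac{dx\wedge dx'\wedge dt}{uu'},\qquad
N_i(t)=\int_\C\frac{|x|^{2i}}{|P(x,t)|}\,|dx|^2 .
$$
Up to a constant, $\|t^k\omega_{ij}\|^2=\int_\C|t|^{2k}N_i(t)N_j(\iota(t))\,|dt|^2$.

Suppose first that $\kappa\neq1$, so that $P=a(t)x^5+b(t)$.
Conditions (a) and (b) are clear, and the point $x=\infty$ gives (c).
Rescaling $x$ shows that $N_i$ is a constant multiple of $|a|^{-(2i+2)/5}|b|^{(2i-3)/5}$.
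Hence the following invariant forms are square-integrable: $\omega_{00}$ if $\kappa\geq0$, also $\omega_{01}+\omega_{10}$ and $\omega_{11}$ if $\kappa\geq2$, and also $t^2\omega_{00}$ if $\kappa=3$.
As $x+x'$, $xx'$ and $t^2$ are algebraically independent, $\kappa(Y)\geq\kappa$.

The fibres of $Y'$ over the $(x,x')$-plane are conics for $\kappa=-\infty$ and have genus at most one for $\kappa=2$.
This gives the upper bound in these two cases.
For $\kappa=0$, the variety $Y'$ is birational to the complete intersection
$$
u^2=x^5+(t-w^5)(t-2w^5),\qquad u'^2=x'^5+(t+w^5)(t+2w^5)
$$
of degrees $(10,10)$ in $\PP(1,2,2,5,5,5)$.
It is normal.
Outside finitely many points it is smooth and avoids the singularities of the ambient space, and there its canonical bundle is trivial by adjunction.
So $\kappa(Y')\leq0$.

Now let $\kappa=1$, and write $P=(1-x)P_0$.
With $t=w^2$ we have
$$
2P_0=(1+1/w)(x+w)^5+(1-1/w)(x-w)^5,\qquad P_0(1,t)=2(3t+1)(t+3).
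$$
So $P$ has six distinct roots for $t\in\C\setminus\{0,1,-3,-1/3\}$.
Also $P(x,1)=(1-x)(1+x)^5$, $\partial_tP(-1,1)\neq0$ and $P(0,t)=t^2$.
This gives (a)--(c).

The symmetry $x^6t^2P(1/x,1/t)=-P(x,t)$ implies $N_i(1/t)=|t|^2N_{1-i}(t)$.
So the invariant form $\omega_{ii}/t$ is square-integrable if $N_i(t)N_{1-i}(-t)$ is integrable on $|t|\leq1$.
Near each $t\neq0$ one factor is continuous.
The other is integrable, because the curve $P=0$ has at most nodes there.
As $t\to0$, two roots of $P$ tend to $1$ and $-5$.
The other four are asymptotic to $\zeta\sqrt t$, where $\zeta$ runs through the distinct roots of $5\zeta^4+10\zeta^2+1$.
Rescaling $x$ by $\sqrt t$ gives $N_0=O(|t|^{-1})$ and $N_1=O(\log|t|^{-1})$, and their product is integrable.
Thus $\omega_{00}/t$ and $\omega_{11}/t$ show that $\kappa(Y)\geq1$.

By the same symmetry, $Y'$ is birational to $u^2=P(x,t)$, $u'^2=P(x',-t)$.
On a general fibre $x'=cx$ of the map $x'/x$, substitute $t=\tau x^2$.
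Both right-hand sides become $x^4$ times a polynomial of bidegree $(2,2)$ in $(x,\tau)$.
So each component of the fibre is birational to a normal cover of $\PP^1\times\PP^1$ with ramification indices at most two and with branch curve of bidegree at most $(4,4)$.
By the Hurwitz formula it has Kodaira dimension at most zero.
Easy addition gives $\kappa(Y')\leq1$.
\end{proof}

\subsection{The cuspidal fibre}

\begin{proposition}\label{prop:model}
Assume (a)--(c).
Then $Y$ is birational to a simply connected smooth projective threefold $Z$ with classes $f,e,r\in H^2(Z,\Z)$ and curve classes $y,z$ such that:
\begin{enumerate}[(i)]
\item $z(f)=z(e)=z(r)=y(f)=y(r)=0$ and $y(e)=-1$;
\item $q_f=2z^2$, $q_e=2yz$, and $z$ divides $q_r$;
\item $p_1(f)=p_1(e)=0$ and $p_1(r)=-72$;
\item $z(K_Z)=2$, $y(K_Z)=-1$, and for every $n\geq0$ there is a smooth rational curve $C_n\subset Z$ of class $y+nz$.
\end{enumerate}
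\end{proposition}

\begin{proof}
\emph{Step 1. A local modification.}
Let $\Delta$ be a small disc around $t=1$, with coordinate $\tau=t-1$.
We identify it with its image in $\PP^1/\iota$.
Then $Y_\Delta=T_\Delta\times_\Delta S$, where $S\to\Delta$ is a smooth family of genus two curves with central fibre $D=T_{-1}$.
After moving the simple root to infinity, $T_\Delta$ has the equation
$$
u^2=x^5+\tau\sum_{j=0}^4a_j(\tau)x^j,\qquad a_0(0)\neq0 .
$$
Define $\sigma\colon\tilde S\to S$ by blowing up two points of $D$.
At the first point take the ordinary blow-up, with exceptional curve $A$.
At the second take the blow-up with weights $(3,10)$ in local coordinates $(s,\tau)$, with exceptional curve $B$.
Then $\tilde S$ is an orbifold with two isolated quotient points, and
$$
\operatorname{div}\tau=D+A+10B,\quad A^2=-1,\quad DA=1,\quad B^2=-\tfrac1{30},\quad DB=\tfrac13 .
$$

In an orbifold chart let $\gamma$ be an equation of $B$.
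Then $\delta=\tau/\gamma^{10}$ is an equation of $D+A$.
The substitution $x=\gamma^2X$, $u=\gamma^5U$ gives
$$
U^2=X^5+\delta\sum_{j=0}^4a_j\gamma^{2j}X^j .
$$
These equations glue to a family of complete curves $\pi\colon V_\Delta\to\tilde S$.
It is bimeromorphic to $Y_\Delta$ and agrees with it for $\tau\neq0$.
It is a double cover $\phi\colon V_\Delta\to\mathcal P$ of the orbifold $\PP^1$-bundle with fibre coordinate $X$, whose projection we also call $\pi$.
The sections $\Sigma_0=\{X=0\}$ and $\Sigma_\infty=\{X=\infty\}$ have normal bundles $-2B$ and $2B$.
The branch divisor $\mathcal B$ has class $5\Sigma_0+\Sigma_\infty$.

In the charts, the fibres are smooth where $\delta\neq0$ and isomorphic to $T_1$ where $\delta=0$.
The total space is smooth except at the cusp over $D\cap A$.
There it has the singularity $U^2-X^5=\delta_1\delta_2$, whose link is a homology sphere.
The chart groups act by $(\gamma,X,U)\mapsto(\zeta\gamma,\zeta^{-2}X,\zeta^{-5}U)$.
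This action is faithful on the fibres over the two quotient points, so its fixed points are isolated.
Thus $V_\Delta$ is a rational homology manifold with finitely many singular points.

\smallskip
\emph{Step 2. Projectivity.}
Let $V\to\PP^1$ be obtained from $Y$ by replacing $Y_\Delta$ with $V_\Delta$.
Put $N=\sigma^*K_S-\frac12A-3B$.
The class $\Sigma_\infty+\pi^*N$ on $\mathcal P$ has degree one on the fibres.
It restricts to $N$ on $\Sigma_0$ and to $N+2B$ on $\Sigma_\infty$.
On $(D,A,B)$ these two classes have degrees
$$
\big(\tfrac12,\tfrac12,\tfrac1{10}\big)\qquad\text{and}\qquad\big(\tfrac76,\tfrac12,\tfrac1{30}\big).
$$
On the ruled surface over each of $D$, $A$, $B$, the fibre and the two sections generate the cone of curves.
Hence $\phi^*(\Sigma_\infty+\pi^*N)$ is ample on the central fibre of $V_\Delta$.
For $\tau\neq0$ it is isomorphic to $\omega_{T_\Delta/\Delta}\boxtimes\omega_{S/\Delta}$, because $\operatorname{div}(dx/u)=\phi^*\Sigma_\infty$ there.
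So a multiple of it glues with a power of $\mathcal L$ to a line bundle which is ample on every fibre of $V\to\PP^1$.
Therefore $V$ is projective, and it is birational to $Y$.
Let $Z\to V$ be a projective resolution which is an isomorphism over the smooth locus.

\smallskip
\emph{Step 3. The general fibre.}
In $Y$, the curve $\{\mathrm{pt}\}\times T_{\iota(t)}$ is identified with $T_{\iota(t)}\times\{\mathrm{pt}\}$.
So the two rulings of the general fibre of $Z\to\PP^1$ belong to one connected family of curves.
Let $z$ be their class.
It is the fibre class of $\pi$, and $z(K_Z)=2$.

By (c), $T\to\PP^1$ has a section $\theta$.
The equivariant section $t\mapsto(\theta(t),\theta(\iota(t)))$ induces a section of $Z\to\PP^1$.
Hence $\pi_1(Z)$ is generated by the fundamental group of a general fibre, and so by those of its two rulings.
The rulings specialise to the fibre of $\pi$ over a general point of $D$.
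That fibre is simply connected and lies in the smooth locus of $V$.
Thus $\pi_1(Z)=1$.

Let $f$ be the class of a fibre $T_t\times T_{\iota(t)}$.
This surface has signature zero, so $p_1(f)=0$.
The monodromy around $\tau=0$ is trivial on $H^1(T_{\iota(t)})$.
On $H^1(T_t)$ it is the monodromy of the singularity $u^2=x^5$, whose eigenvalues are the primitive tenth roots of unity.
So the restriction of $\alpha\in H^2(Z,\Q)$ to the fibre has no component in $H^1\otimes H^1$.
It has degree $z(\alpha)$ on both rulings, and therefore $f\alpha^2=2z(\alpha)^2$.

\smallskip
\emph{Step 4. The classes $e$ and $r$.}
Let $e$ and $r$ be the pullbacks to $Z$ of the Cartier divisors $\pi^*A$ and $\pi^*(30B)$.
We have $\pi^{-1}(A)=A\times T_1$.
Let $y$ be the class of $A\times\{\infty\}$.
Then (i) holds by the projection formula.
This curve has normal bundle $\mathcal O\oplus\mathcal O(-1)$, so $y(K_Z)=-1$.
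Let $C_n$ be the graph of a map $A\to\PP^1\to T_1$ of degree $n$ which does not send $D\cap A$ to the cusp.
It is a smooth rational curve of class $y+nz$ in the smooth locus of $V$.
This proves (iv).

Let $V^\circ$ be the smooth locus of $V_\Delta$, viewed also as an open subset of $Z$.
By Step 1,
$$
H^2(V_\Delta,\Q)=H^2(V^\circ,\Q),\qquad H^2_c(V^\circ,\Q)=H^2_c(V_\Delta,\Q).
$$
So any $\alpha\in H^2(Z,\Q)$ agrees on $V^\circ$ with a class $\bar\alpha$ on $V_\Delta$.
For $c\in\{D,A,B\}$, the class $\pi^*c$ is represented with compact support in $V^\circ$.
Its product with $\alpha^2$ on $Z$ is therefore the integral of $\bar\alpha^2$ over $\pi^{-1}(c)$.

For $c=A$ this gives $q_e=2yz$.
All fibres of $\pi^{-1}(D)\to D$ are topological spheres.
So if $z(\alpha)=0$, then the restriction of $\bar\alpha$ to $\pi^{-1}(D)$ is pulled back from $D$ and has square zero.
Thus $z$ divides $q_{\pi^*D}$.
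Since $r=3(f-e-\pi^*D)$, this proves (ii).

On $V^\circ$, the double cover formula gives $p_1=\phi^*\big(p_1(\mathcal P)-\frac34\mathcal B^2\big)$.
The orbifold class $p_1(\mathcal P)=\pi^*(p_1(\tilde S)+4B^2)$ has product zero with $\pi^*c$.
Also $\mathcal B^2\cdot\pi^*c=(-50+2)\,B\cdot c$.
Hence
$$
p_1(Z)(\pi^*c)=2\cdot\tfrac34\cdot48\,B\cdot c=72\,B\cdot c ,
$$
which proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:unbounded}}
Let $Z$ and $C_n$ be as in Proposition \ref{prop:model}, and put $X_n=\operatorname{Bl}_{C_n}Z$.

\begin{proposition}\label{prop:iso}
If $n$ is sufficiently divisible, then the invariant triples of $X_n$ and $X_0$ are isomorphic.
\end{proposition}

\begin{proof}
Identify each $H(X_n)$ with $M=H(Z)\oplus\Z E$.
Write its elements as $\alpha+\xi E$, and abbreviate $y=y(\alpha)$ and $z=z(\alpha)$.
By \eqref{eq:K}, $E^3=2n+1$ on $X_n$.
So \eqref{eq:blowup} gives
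\begin{align*}
F_{X_n}&=F_Z(\alpha)-3\xi^2(y+nz)+(2n+1)\xi^3,\\
p_1(X_n)&=p_1(Z)(\alpha)-3(y+nz)+(2n+1)\xi .
\end{align*}
Put
$$
s=\frac{2n}3,\qquad v=-(s^2+s+n),\qquad w=-\frac{3s^2+2s}{72},\qquad \mu=s\xi+vz,
$$
and define an endomorphism of $M_\Q$ by
$$
\varphi_n(\alpha+\xi E)=\alpha+\mu e+wz\,r+(\xi+sz)E .
$$
It fixes $f$ and the form $z$, and it replaces $y$ by $y-\mu$.
By Proposition \ref{prop:model}(iii),
$$
p_1(X_0)\circ\varphi_n=p_1(Z)(\alpha)-3y+(3s+1)\xi+(3v+s-72w)z=p_1(X_n).
$$

Next we compare the cubic forms modulo $z^2$.
The term $wz\,r$ does not contribute, since $z$ divides $q_r$.
Using $q_e=2yz$, $e^2=-z$ and $e^3=0$, we find
\begin{align*}
F_{X_0}\circ\varphi_n&\equiv F_Z(\alpha)+6\mu yz-3\mu^2z-3(\xi+sz)^2(y-\mu)+(\xi+sz)^3\\
&\equiv F_Z(\alpha)-3\xi^2y+3(s^2+s+v)\xi^2z+(3s+1)\xi^3\\
&=F_{X_n}.
\end{align*}
So $F_{X_n}-F_{X_0}\circ\varphi_n=6z^2\lambda_n$ for a linear form $\lambda_n$.
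Both cubics have derivative $6z^2$ in the direction $f$, so $\lambda_n(f)=0$.

Define $\psi_n(m)=\varphi_n(m)+\lambda_n(m)f$.
Since $F_{X_0}(m+cf)=F_{X_0}(m)+6c\,z(m)^2$ and $p_1(X_0)(f)=0$, we get
$$
F_{X_0}\circ\psi_n=F_{X_n},\qquad p_1(X_0)\circ\psi_n=p_1(X_n).
$$
The entries of $\psi_n$ are polynomials in $n$ with rational coefficients, and $\psi_0$ is the identity.
Hence $\psi_n$ is integral when $n$ is sufficiently divisible.
It preserves the flag
$$
0\subset\Q f\subset\ker z\cap\ker\xi\subset\ker z\subset M_\Q
$$
and acts trivially on the successive quotients.
So it has determinant one and is an automorphism of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
Take $Y$ of Kodaira dimension $\kappa$ from Lemma \ref{lem:kodaira}, and let $n\to\infty$ through the integers allowed in Proposition \ref{prop:iso}.
By \eqref{eq:K},
$$
c_1^3(X_n)=c_1^3(Z)+4n-4 .
$$
The $X_n$ are simply connected.
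As the curves $C_n$ are rational, the $X_n$ have isomorphic integral cohomology groups.
The invariant triple and $b_3$ determine the cohomology ring and the Pontryagin class modulo torsion.
The torsion subgroups are finite, so there are only finitely many possibilities for the integral cohomology ring together with $p_1$.

By a theorem of Sullivan \cite[Theorem 12.5]{Su}, simply connected compact K\"ahler manifolds of dimension at least three with given integral cohomology ring and Pontryagin classes fall into finitely many diffeomorphism types; see also \cite{Zh} for six-manifolds.
Hence infinitely many of the $X_n$ are diffeomorphic to each other.
\end{proof}

\begin{thebibliography}{ST19b}

\bibitem[BCT25]{BCT} C.~Bisi, P.~Cascini and L.~Tasin, \emph{Forms and complex manifolds}, arXiv:2511.06484.

\bibitem[CC23]{CC} P.~Cascini and H.-K.~Chen, \emph{Chern numbers of terminal threefolds}, arXiv:2306.16726.

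\bibitem[CT18]{CT} P.~Cascini and L.~Tasin, \emph{On the Chern numbers of a smooth threefold}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7923--7958.

\bibitem[Ca78]{Ca} J.~W.~S.~Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.

\bibitem[Ko08]{Ko} D.~Kotschick, \emph{Chern numbers and diffeomorphism types of projective varieties}, J. Topol. \textbf{1} (2008), 518--526.

\bibitem[La83]{La} S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem[Le99]{Le} C.~LeBrun, \emph{Topology versus Chern numbers for complex 3-folds}, Pacific J. Math. \textbf{191} (1999), 123--131.

\bibitem[Mo82]{Mo} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem[No65]{No} S.~P.~Novikov, \emph{Topological invariance of rational Pontrjagin classes}, Dokl. Akad. Nauk SSSR \textbf{163} (1965), 298--300.

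\bibitem[OV95]{OV} Ch.~Okonek and A.~Van de Ven, \emph{Cubic forms and complex 3-folds}, Enseign. Math. \textbf{41} (1995), 297--333.

\bibitem[ST16]{ST16} S.~Schreieder and L.~Tasin, \emph{Algebraic structures with unbounded Chern numbers}, J. Topol. \textbf{9} (2016), 849--860.

\bibitem[ST19a]{ST19} S.~Schreieder and L.~Tasin, \emph{K\"ahler structures on spin 6-manifolds}, Math. Ann. \textbf{373} (2019), 397--419.

\bibitem[ST19b]{ST} S.~Schreieder and L.~Tasin, \emph{Chern numbers of uniruled threefolds}, arXiv:1906.01397.

\bibitem[Su77]{Su} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem[Zh01]{Zh} A.~V.~Zhubr, \emph{Closed simply connected six-dimensional manifolds: proofs of classification theorems}, St. Petersburg Math. J. \textbf{12} (2001), 605--680.

\end{thebibliography}
\end{document}
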